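\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Monochromatic odd cycles in graphs with bounded minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find asymptotically the least number of monochromatic $m$-cycles in a $q$-edge-coloured graph of order $n$ and minimum degree $(1-\beta+o(1))n$, for all $q$ and $\beta$ and all sufficiently large odd $m$. In particular, the $q$-colour Ramsey multiplicity constant of $C_m$ is exactly $2^{-(q-1)(m-1)}$ for odd $m\ge C^q$, where $C$ is an absolute constant.
\end{abstract}

\section{Introduction}

Let $c^q_m(n,\delta)$ be the least number of monochromatic cycles of length $m$ in a graph of order $n$ and minimum degree at least $\delta$ whose edges are coloured with $q$ colours. Two old problems meet in this function.

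With one colour it is a supersaturation problem. For cliques in graphs of given order and size, the asymptotic answer is due to Razborov~\cite{Raz}, Nikiforov~\cite{Nik} and Reiher~\cite{Rei}, and an exact answer appears in~\cite{LS}. Lo~\cite{Lo} replaced the size by the minimum degree. He conjectured that a certain family of regular graphs has the fewest cliques, and proved this in several cases. Less is known about odd cycles. Bennett, Dudek, Lidick\'y and Pikhurko~\cite{BDLP} showed that Tur\'an graphs asymptotically minimise the number of $5$-cycles at their own edge densities, and Im, Kim and Yang~\cite{IKY} extended this to all odd cycles.

With $\delta=n-1$ it is the Ramsey multiplicity problem. The \emph{Ramsey multiplicity constant} $c_q(H)$ is the limit, as $n\to\infty$, of the least proportion of copies of $H$ that are monochromatic in a $q$-colouring of $K_n$. Goodman~\cite{Goo} proved that $c_2(K_3)=1/4$, and Sidorenko~\cite{Sid} that $c_2(C_m)=2^{1-m}$. These values are attained by random colourings, as are the constants of the non-bipartite graphs constructed for each $q$ in~\cite{KNNVW}. When random colourings are not optimal, exact values are rare. Flag algebra computations give $c_3(K_3)=1/25$~\cite{CKPSTY} and $c_4(K_3)=1/256$~\cite{KPS}. Fox and Wigderson~\cite{FW} found the constants of an infinite family of such graphs for two colours, and for three colours assuming a conjecture on Ramsey numbers. We know of no earlier example with five or more colours.

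In this paper we solve both problems for long odd cycles. Write $\delta=(1-\beta+o(1))n$, with $\delta\le n-1$. A $2^q$-partite graph is the union of $q$ bipartite graphs, so $c^q_m(n,\delta)=o(n^m)$ for odd $m$ if $\beta\ge2^{-q}$. Hence we assume throughout that $0\le\beta<2^{-q}$, and we put
\[
s=2^{1-q},\qquad \lambda=s-\beta,\qquad p=\lceil s/\beta\rceil-1\quad(\text{if }\beta>0).
\]
Note that $\lambda>\beta$ and $p\ge2$. Our construction places Lo's graphs inside the standard colouring by bipartite graphs (see~\cite{JST}). We ignore rounding.

\begin{dfn}\label{dfn}
Split $n$ vertices into $2^{q-1}$ cells of order $sn$, indexed by $\{0,1\}^{q-1}$. Join any two vertices in different cells, using as colour the first coordinate in which the indices differ. In each cell place the following graph in colour $q$. If $\beta=0$, it is complete. If $\beta>0$, it is the join of $p-1$ independent sets of order $\beta n$ and an $(s-p\beta)n$-regular bipartite graph of order $(s-(p-1)\beta)n$.
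\end{dfn}

This graph has minimum degree $(1-\beta+o(1))n$, and its first $q-1$ colours are bipartite. For $\beta>0$, the non-zero eigenvalues of a cell are $\lambda n$, $-\beta n$ repeated $p-1$ times, and those of the bipartite graph with one copy of $(s-p\beta)n$ omitted. So for odd $m$ there are $(g^q_m(\beta)+o(1))n^m/2m$ monochromatic $m$-cycles, where
\[
g^q_m(0)=2^{-(q-1)(m-1)},\qquad
g^q_m(\beta)=2^{q-1}\big(\lambda^m-(p-1)\beta^m-(s-p\beta)^m\big)\quad(\beta>0).
\]

\section{Main results}

Our first result says that, for complete graphs, Definition~\ref{dfn} has the right exponential order as soon as $m$ is polynomial in $q$.

\begin{thm}\label{thm:rate}
For every $\epsilon\in(0,1)$ there is $C_\epsilon$ such that $c_q(C_m)\ge\big((1-\epsilon)2^{1-q}\big)^m$ for all $q$ and all odd $m\ge C_\epsilon q^3$.
\end{thm}

We prove this in Section~\ref{sec:rate}, after a lemma on a single colour in Section~\ref{sec:walks}. The inequalities in that proof also underlie the next theorem, which is our principal result.

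\begin{thm}\label{thm:ramsey}
There is an absolute constant $C$ such that
\[
c_q(C_m)=2^{-(q-1)(m-1)}
\]
for all $q$ and all odd $m\ge C^q$.
\end{thm}

The lower bound on $m$ has to grow with $q$. Day and Johnson~\cite{DJ} showed that, for fixed $m$ and large $q$, the complete graph on $2^{q-1}+1$ vertices has a $(q-1)$-colouring with no monochromatic odd cycle of length at most $m$. Blowing it up and using colour $q$ inside the classes gives $c_q(C_m)\le(2^{q-1}+1)^{1-m}$.

The construction is in fact optimal at every minimum degree.

\begin{thm}\label{thm:degree}
Let $q\ge1$ and $0\le\beta<2^{-q}$. For all sufficiently large odd $m$, if $\delta=(1-\beta+o(1))n\le n-1$ as $n\to\infty$, then
\[
c^q_m(n,\delta)=\big(g^q_m(\beta)+o(1)\big)\frac{n^m}{2m}.
\]
\end{thm}

Section~\ref{sec:structure} finds the approximate structure of a colouring with few odd cycles. Theorems~\ref{thm:ramsey} and~\ref{thm:degree} are proved in Section~\ref{sec:exact}, apart from a lemma needed only for $\beta>0$, which is left to Section~\ref{sec:one}. Our methods need long cycles. They do not determine $c_3(C_5)$, and they say nothing about Lo's conjecture on cliques.

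Several ideas are borrowed. Jenssen and Skokan~\cite{JS} assigned subcubes of $\{0,1\}^q$ to vertices in order to find the Ramsey numbers of long odd cycles. Growing balls to cut out bipartite parts is a standard device, used for a related problem by Gir\~ao and Hunter~\cite{GH}. We also use dependent random choice~\cite{FS} and Sidorenko's theorem for two colours.

\section{Walks in one colour}\label{sec:walks}

From now on graphs may have loops. Each of the $n$ vertices of $V$ has measure $1/n$. Sizes $|X|$, degrees, integrals and inner products all refer to this measure. We identify a graph with its adjacency matrix $A$, which acts by $A\psi(u)=\int A(u,v)\psi(v)\,dv$. For $k\ge1$ the kernel $A^k(u,v)$ lies in $[0,1]$, and $n^m\tr A^m$ is the number of closed walks of length $m$. The \emph{weight} of a set $A$ of edges is $e(A)=\iint A$. We write $\|A\|$ for the operator norm and $J$ for the all-ones kernel.

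If $A$ has eigenvalues $\mu_k$ and orthonormal eigenvectors $\phi_k$, then
\begin{equation}\label{eq:parseval}
\sum_k\mu_k^2\phi_k(u)^2=\int A(u,v)^2\,dv.
\end{equation}
So for any symmetric $A$ with entries in $[0,1]$ we have $\sum\mu_k^2\le e(A)$, and $A^k(u,v)\le\|A\|^{k-2}$ for $k\ge2$. Also, $\|A\|$ lies between the average and the maximum degree.

A \emph{piece} is a set of vertices divided into two \emph{opposite sides}. Given $A$ and $\gamma>0$, a vertex is \emph{close} to a side if it lies in that side or has degree at least $\gamma$ into the opposite side. The next lemma removes pieces until the norm is small, in such a way that any failure of a piece to be bipartite produces many odd closed walks.

\begin{lma}\label{lma:pieces}
Let $0<\mu\le1$ and $0<\gamma\le1/2$. Put $\ell=\lceil10\gamma^{-1}\log(2/\mu)\rceil$ and $\tau=\gamma^2\mu^6/32$. Let $m\ge2\ell+3$ be odd and put $\Lambda=\tau^{7\ell}\mu^m$. For every graph $A$ there is a partition of $V$ into sets $F$, $S$ and at most $16/\mu^4$ pieces such that
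\begin{enumerate}
\item[(i)] $\|A[F]\|\le\mu$ and $|S|\le\gamma$;
\item[(ii)] the edges that avoid $S$ and leave some piece have weight at most $\gamma\mu^2$;
\item[(iii)] if $u$ and $v$ are close to the same side, then $A^{m-1}(u,v)\ge\Lambda$;
\item[(iv)] if $u$ is close to both sides of a piece, then $A^m(u,u)\ge\Lambda$.
\end{enumerate}
\end{lma}

\begin{proof}
Start with $F=V$ and $S=\emptyset$. While $B=A[F]$ has norm $\nu>\mu$, we remove a piece as follows.

Let $\phi\ge0$ be a unit eigenvector of $B$ for $\nu$, and let $Q=\{u:\phi(u)\ge1/2\}$. By~\eqref{eq:parseval}, $\phi\le1/\nu$ and every vertex of $Q$ has degree at least $\mu^2/4$ in $B$. Moreover $\int_Q\phi\ge\nu\int_Q\phi^2\ge3\mu/4$. Put $\xi=\tau^{2\ell+1}$, and call a pair $(x,x')$ \emph{poor} if its common neighbourhood $\Gamma$ in $B$ has $\int_\Gamma\phi<\xi$. Even powers of $B$ are positive semidefinite. So if $(x,x')$ is not poor and $a$ is even with $2\le a\le m$, then
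\begin{equation}\label{eq:rich}
A^a(x,x')\ge\langle1_\Gamma,B^{a-2}1_\Gamma\rangle\ge\nu^{a-2}\xi^2\ge\mu^m\xi^2.
\end{equation}
Let $R_y$ be the neighbourhood of $y$ in $Q$, and let $\pi_y$ be the measure of the poor pairs in $R_y^2$. Then $\int\phi(y)|R_y|\,dy=\nu\int_Q\phi\ge3\mu^2/4$ and $\int\phi(y)\pi_y\,dy\le\xi$. As $\int\phi\le1$, some $y$ has $|R_y|-\mu^2\pi_y/4\xi\ge\mu^2/2$. Put $R=R_y$. Then $|R|\ge\mu^2/2$ and $\pi_y\le4\xi/\mu^2\le\tau^{2\ell}/2$.

Let $L_0=R$. For $j\ge0$, let the \emph{layer} $L_{j+1}$ consist of the vertices of $F\setminus(L_1\cup\dots\cup L_j)$ with degree at least $\tau$ into $L_j$. Counting the edges at $R$ gives $|L_1|\ge\mu^4/8-\tau\ge\mu^4/16$. Let $h\ge1$ be least with $|L_{h+1}|\le\gamma|L_1\cup\dots\cup L_h|$. Then $(1+\gamma)^{h-1}\le16/\mu^4$, so $h+1\le\ell$. The new piece is $L_1\cup\dots\cup L_h$, with the odd layers forming one side and the even layers the other. Delete the piece from $F$, and move $L_{h+1}$ from $F$ to $S$.

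When the process stops, (i) holds and there are at most $16/\mu^4$ pieces. Each layer in a piece has size at least $\gamma\mu^4/16$, so there are at most $16/\gamma\mu^4$ such layers in all. A vertex that stays in $F$ when a piece is removed has degree less than $\tau$ into each layer of that piece. Hence the weight in (ii) is at most $32\tau/\gamma\mu^4=\gamma\mu^2$.

Now consider one piece. A vertex $u\in L_j$ has $A^j1_R(u)\ge\tau^j$. A vertex with degree at least $\gamma$ into a side has degree at least $\tau$ into one of its layers. So if $u$ is close to a side, then $A^j1_R(u)\ge\tau^\ell$ for some $1\le j\le\ell$ having the parity of that side. Suppose also that $A^{j'}1_R(v)\ge\tau^\ell$. Integrating~\eqref{eq:rich} over the pairs in $R^2$ that are not poor gives
\[
A^{j+a+j'}(u,v)\ge(\tau^{2\ell}-\pi_y)\mu^m\xi^2\ge\Lambda.
\]
Take $a=m-1-j-j'$ for (iii), and $a=m-j-j'$ for (iv).
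\end{proof}

\section{Proof of Theorem~\ref{thm:rate}}\label{sec:rate}

A \emph{$(q,\beta)$-colouring} consists of graphs with $A_1+\dots+A_q+U=J$, where $U$ has maximum degree at most $\beta$. We write $T=\sum_i\tr A_i^m$. A $q$-coloured graph of minimum degree $(1-\beta+o(1))n$ becomes a $(q,\beta)$-colouring when $o(n^2)$ suitable edges and loops are added, and it has $(T+o(1))n^m/2m$ monochromatic $m$-cycles. In view of Definition~\ref{dfn}, all three theorems therefore reduce to lower bounds on $T$. We keep $\beta$ general for later use.

Fix $\mu$ and $\gamma$, and apply Lemma~\ref{lma:pieces} to each $A_i$. This gives sets $F_i$, $S_i$ and pieces of colour $i$. Put $B_i=A_i[F_i]$ and $S=\bigcup S_i$, so that $|S|\le q\gamma$. An edge of colour $i$ avoiding $S$ is \emph{stray} if it neither lies in $B_i$ nor joins the two sides of a piece of colour $i$. By Lemma~\ref{lma:pieces}(ii) and (iii), the stray edges have weight
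\[
\iota\le q\gamma\mu^2+T/\Lambda.
\]

For $v\notin S$, let $j(v)$ be the number of sets $F_i$ containing $v$, and put
\[
w(v)=\min\big\{(j(v)\lambda+\beta)^{-1},\,4/s\big\},
\]
where $0^{-1}=\infty$. Then $1\le w\le4/s$. If $j\ge1$ then $2^{j-q}w=2^{j-1}s/(js-(j-1)\beta)$, and if $j=0$ then $2^{j-q}w=\min\{s/2\beta,2\}$. Thus
\begin{equation}\label{eq:w}
2^{j-q}w\ge1,\quad\text{with equality only if $j=1$, or $j=2$ and $\beta=0$.}
\end{equation}

A \emph{selection} $\sigma$ chooses one side of every piece of every colour, and rejects the opposite side. Let $V_\sigma$ be the set of vertices outside $S$ that lie in no rejected side. Put $w_\sigma=w1_{V_\sigma}$ and $W_\sigma=\int w_\sigma$. Every pair in $V_\sigma$ is stray or belongs to $U$ or to some $B_i$. Hence
\begin{align}
W_\sigma^2&\le\sum_i\langle w_\sigma,B_iw_\sigma\rangle+\langle w_\sigma,Uw_\sigma\rangle+16\iota/s^2\nonumber\\
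&\le\int(j\mu+\beta)w_\sigma^2+16\iota/s^2.\label{eq:upper}
\end{align}
For a set $K$ of colours, obtain $\sigma^K$ from $\sigma$ by reversing every choice whose colour is in $K$. A vertex $v\notin S$ lies in $V_{\sigma^K}$ for exactly $2^{j(v)}$ sets $K$. So
\begin{equation}\label{eq:lower}
2^{-q}\sum_KW_{\sigma^K}=\int_{V\setminus S}2^{j-q}w\ge1-q\gamma.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $\beta=0$ and $\epsilon\le1/2$. Take $\mu=(1-\epsilon)s$ and $\gamma=\epsilon/40q$. Then $\ell=O_\epsilon(q^2)$ and $\log(1/\tau)=O_\epsilon(q)$, so Lemma~\ref{lma:pieces} applies. By~\eqref{eq:lower}, some $\sigma$ has $W_\sigma\ge1-\epsilon/40$. Since $jsw\le1$, inequality~\eqref{eq:upper} gives
\[
0.9\epsilon\le W_\sigma(W_\sigma-1+\epsilon)\le0.4\epsilon+16T/(s^2\Lambda).
\]
Therefore $T\ge\epsilon s^2\tau^{7\ell}\mu^m/32$. This is at least $((1-\epsilon)^2s)^m$ when $m\ge C_\epsilon q^3$. Replacing $\epsilon$ by $\epsilon/2$ gives the theorem.
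\end{proof}

\section{Colourings with few odd cycles}\label{sec:structure}

The case $q=1$, $\beta=0$ is trivial, so assume that $\lambda<1$. In this section and the next, $\gamma$ is small, $\eta=\sqrt\gamma$ and $\mu=(1+\gamma)\lambda$. We take $m\ge\gamma^{-3}$ odd. Constants implied by $O(\cdot)$ depend only on $q$ and $\beta$. Since $\ell\log(1/\tau)=O(\gamma^{-1}\log\gamma^{-1})$, Lemma~\ref{lma:pieces} applies and
\begin{equation}\label{eq:Lambda}
\Lambda\ge m\lambda^m/\gamma.
\end{equation}
When $\beta=0$, each implied constant is bounded by a fixed polynomial in $q$ and $1/s$. In that case we may take $\gamma=2^{-C'q}$ with $C'$ absolute.

Consider a $(q,\beta)$-colouring with $T\le g^q_m(\beta)$. As $g^q_m(\beta)\le2^q\lambda^m$, both $T/\Lambda$ and $\iota$ are $O(\gamma)$. We show that the colouring has cells like those of Definition~\ref{dfn}, except that for $\beta=0$ a cell may have two colours and twice the size.

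\begin{lma}\label{lma:cells}
There are disjoint sets $V_a$, called cells, sets of colours $I_a$, and a side $X_{a,i}$ of colour $i$ for each $i\notin I_a$, with the following properties. Write $j_a$ for the number of colours in $I_a$.
\begin{enumerate}
\item[(i)] Either $j_a=1$, or $j_a=2$ and $\beta=0$. Also $|V_a|=j_as+O(\eta)$ and $\sum_aj_a=2^{q-1}$.
\item[(ii)] $V_a\subseteq F_i$ for $i\in I_a$, and $V_a\subseteq X_{a,i}$ for $i\notin I_a$.
\item[(iii)] If $a\ne a'$, then $X_{a,i}$ and $X_{a',i}$ are opposite sides for some $i$.
\item[(iv)] For every selection there is an $a$ such that all the sides $X_{a,i}$ are chosen.
\end{enumerate}
\end{lma}

\begin{proof}
The last expression in~\eqref{eq:upper} is at most $(1+\gamma)W_\sigma+O(\gamma)$, so $W_\sigma\le1+O(\gamma)$ for every $\sigma$. Now~\eqref{eq:lower} shows that $W_\sigma=1+O(\gamma)$ for every $\sigma$, and that equality holds in~\eqref{eq:w} outside a set of size $O(\gamma)$. In particular $|V_\sigma|\ge s/8$.

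It follows that the two ends of~\eqref{eq:upper} differ by $O(\gamma)$. So $\langle\psi,M\psi\rangle=O(\gamma)$ when $(M,\psi)$ is $(\mu-B_i,w_\sigma1_{F_i})$ or $(\beta-U,w_\sigma)$. These operators $M$ have spectrum in $[0,2]$, and hence $\|M\psi\|=O(\eta)$. Restricting $M\psi$ to $V\setminus V_\sigma$, we see that the pairs of $B_i$ and $U$ leaving $V_\sigma$ have weight $O(\eta)$.

Call a pair \emph{separated} if its ends lie in opposite sides of some piece. We have shown that the pairs leaving $V_\sigma$ that are not separated have weight $O(\eta)$. No pair inside a set $V_{\sigma'}$ is separated. Therefore
\[
|V_\sigma\cap V_{\sigma'}|\cdot|V_{\sigma'}\setminus V_\sigma|=O(\eta)\quad\text{for all $\sigma$ and $\sigma'$.}
\]
Call $\sigma$ and $\sigma'$ \emph{similar} if $|V_\sigma\cap V_{\sigma'}|\ge s/16$. Then $|V_\sigma\triangle V_{\sigma'}|=O(\eta)$ if they are similar, and $|V_\sigma\cap V_{\sigma'}|=O(\eta)$ if not. Take a maximal family of pairwise dissimilar selections $\sigma_a$. It has fewer than $16/s$ members, since otherwise their sets would have a union of size at least $2-O(\eta)$.

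Let $X$ be a side chosen by $\sigma_a$. Reversing this one choice gives a selection $\sigma'$ with $V_{\sigma_a}\cap V_{\sigma'}=V_{\sigma_a}\setminus X$. So either $|V_{\sigma_a}\setminus X|=O(\eta)$ or $|V_{\sigma_a}\cap X|=O(\eta)$. If some side of colour $i$ is of the first kind, call it $X_{a,i}$. Otherwise put $i$ in $I_a$. In this case $|V_{\sigma_a}\setminus F_i|=O(\eta)$, because there are $O(1)$ pieces. Obtain $V_a$ from $V_{\sigma_a}$ by deleting the vertices that violate (ii) or lie in another $V_{\sigma_{a'}}$. The deleted set has size $O(\eta)$.

On $V_a$ we have $j(v)=j_a$, and $V_a$ is too large for~\eqref{eq:w} to be strict there. So $j_a$ is as stated and $w=1/(j_as)$ on $V_a$. Since $W_{\sigma_a}=1+O(\gamma)$, we get $|V_a|=j_as+O(\eta)$. The $2^q$ sets $V_{\sigma^K}$ cover $V\setminus S$, so the cells cover all but $O(\eta)$ of $V$. The integer $\sum j_a$ must therefore be $1/s$, which proves (i).

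Some pair in $V_a\times V_{a'}$ is separated, and with (ii) this gives (iii). Finally, every $\sigma$ is similar to some $\sigma_a$. Then $V_\sigma$ meets $V_a$, and (iv) follows from (ii).
\end{proof}

\section{$c^q_m(n,\delta)$ for $\delta>(1-2^{-q})n$}\label{sec:exact}

Theorems~\ref{thm:ramsey} and~\ref{thm:degree} both follow from the next statement.

\begin{thm}\label{thm:walks}
There is $m_0(q,\beta)$, with $m_0(q,0)\le C^q$, such that for odd $m\ge m_0(q,\beta)$ every $(q,\beta)$-colouring has $T\ge g^q_m(\beta)$. If equality holds, then $V$ can be partitioned into sets of size $s$ spanning one colour and, only if $\beta=0$, sets of size $2s$ spanning two colours.
\end{thm}

We need bounds for a single cell. Define
\[
f(x)=\begin{cases}
(x-\beta)^m-(x-\beta)\beta^{m-1}&\text{if $\beta=0$ or $s/\beta$ is an integer,}\\
(x-\beta)^m-(p-1)\beta^m-(x-p\beta)^m&\text{otherwise.}
\end{cases}
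\]
Then $g^q_m(\beta)=2^{q-1}f(s)$ and $f'(s)\le m\lambda^{m-1}$. For $x=s+O(\eta)$, the function $f$ is positive and strictly convex, and $f'(x)\ge mf(x)/2$.

Sidorenko's theorem~\cite{Sid} says that if $A+A'=J$ on a set $Y$, then
\begin{equation}\label{eq:sid}
\tr A^m+\tr A'^m\ge2(|Y|/2)^m.
\end{equation}
The bound for one colour is trivial when $\beta=0$, as $\tr J^m=|Y|^m$. For $\beta>0$ it is the following lemma, proved in Section~\ref{sec:one}.

\begin{lma}\label{lma:one}
Let $\beta>0$, let $m$ be odd and sufficiently large, and let $|Y|$ be sufficiently close to $s$, both in terms of $q$ and $\beta$ only. If $A+U=J$ on $Y$ and $U$ has maximum degree at most $\beta$, then $\tr A^m\ge f(|Y|)$.
\end{lma}

The vertices outside the cells cannot be discarded, since this could cost a factor exponential in $m$. We show instead that each of them lies in very many closed walks, or behaves like a member of a cell, or can be counted in two cells.

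\begin{proof}[Proof of Theorem~\ref{thm:walks}]
Suppose that $T\le g^q_m(\beta)$, and take the cells given by Lemma~\ref{lma:cells}. Let $D$ be the set of vertices that are close to both sides of some piece. A vertex $u\notin D$ \emph{fits} $V_a$ if, for each $i\notin I_a$, it is not close to the side opposite $X_{a,i}$. Such a vertex has degree less than $\gamma$ into $V_a$ in each colour $i\notin I_a$.

\begin{clm}\label{clm:fit}
Every $u\notin D$ fits some cell. If it fits only $V_a$, then it is close to every $X_{a,i}$.
\end{clm}

\begin{proof}
Take a selection that chooses every side to which $u$ is close. Then $u$ fits the cell $V_a$ given by Lemma~\ref{lma:cells}(iv). If $u$ is not close to some $X_{a,i}$, reverse the choice of this side. The new selection still chooses every side to which $u$ is close, so it too gives a cell that $u$ fits. That cell is not $V_a$, because $X_{a,i}$ is now rejected.
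\end{proof}

Let $P_a$ be the set of vertices that fit only $V_a$, and let $Y_a$ be the set of all vertices that fit $V_a$. Let $z$ be the size of the set of vertices that fit at least two cells. An edge inside $P_a$ is \emph{bad} if its colour is not in $I_a$. Let $b$ be $|D|$ plus the total weight of the bad edges. By Claim~\ref{clm:fit},
\begin{equation}\label{eq:sizes}
\sum_a|Y_a|\ge1+z-b.
\end{equation}

For $i\in I_a$, let $B_{a,i}$ consist of the edges of colour $i$ inside $Y_a$ that meet $P_a$. These graphs are edge-disjoint, avoid $D$ and have no bad edge. In addition to their closed walks, there are those that start in $D$ and those that start with a bad edge. So Claim~\ref{clm:fit} and Lemma~\ref{lma:pieces}(iii) and (iv) give
\begin{equation}\label{eq:count}
T\ge\Lambda b+\sum_a\sum_{i\in I_a}\tr B_{a,i}^m.
\end{equation}
In particular $b=O(\gamma)$. By Lemma~\ref{lma:cells}(ii) and (iii), we have $V_a\setminus D\subseteq P_a$. Hence $z$, $|P_a\triangle V_a|$ and $|Y_a\triangle V_a|$ are all $O(\eta)$.

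\begin{clm}\label{clm:cell}
For each $a$, $\sum_{i\in I_a}\tr B_{a,i}^m\ge j_af\big(|Y_a|/j_a-O(b+\eta z)\big)$.
\end{clm}

\begin{proof}
Work on $Y_a$, and let $H=J-U-\sum_{i\in I_a}B_{a,i}$. An edge of $H$ is bad, or lies inside $Y_a\setminus P_a$, or joins $Y_a\setminus P_a$ to $P_a$ in a colour outside $I_a$. So $e(H)=O(b+\eta z)=O(\eta^2)$, and $\|H\|=O(\eta)$.

We add $H$ to one of the graphs $B_{a,i}$, say $B$, and write $B_t=B+tH$ for $0\le t\le1$. If $j_a=1$, then $B_t=J-U-(1-t)H$, so its eigenvalues are at least $-\beta-O(\eta)$. If $j_a=2$, let $B'$ be the other graph and put $M=(B-B')/2$. The squares of the eigenvalues of $M$ sum to at most $|Y_a|^2/4$. After exchanging $B$ and $B'$ if necessary, no eigenvalue of $M$ is below $-|Y_a|/\sqrt8$. Since $B_t=J/2+M+(t-1/2)H$ and $\lambda=s$, the eigenvalues of $B_t$ are then at least $-\lambda/\sqrt2-O(\eta)$.

In both cases $B$ has average degree at least $\lambda-O(\eta)$. For $j_a=2$ this holds because $e(B')\le\mu|V_a|+O(\eta)$, by Lemma~\ref{lma:cells}(ii). Thus $\nu=\|B_t\|\ge\lambda-O(\eta)$, and the negative eigenvalues of $B_t$ are at least $-c\nu$ for some constant $c=c(q,\beta)<1$. We may take $c=3/4$ if $\beta=0$. It follows that $\tr B_t^m\ge\nu^m-(c\nu)^{m-2}\ge\nu^m/2$, and so
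\[
\frac{d}{dt}\tr B_t^m=m\iint H(u,v)B_t^{m-1}(u,v)\le m\,e(H)\,\nu^{m-3}=O\big(m\,e(H)\big)\tr B_t^m.
\]
Adding $H$ to $B$ therefore multiplies the sum in the claim by at most $e^{O(me(H))}$. The new sum is at least $j_af(|Y_a|/j_a)$, by~\eqref{eq:sid} or the bound for one colour. The claim follows, since $f'/f\ge m/2$.
\end{proof}

Substitute Claim~\ref{clm:cell} into~\eqref{eq:count}, and bound $f$ below by its tangent at $s$. Using $\sum j_as=1$ and~\eqref{eq:sizes}, we obtain
\[
T\ge\Lambda b+2^{q-1}f(s)+f'(s)\big(z-O(b+\eta z)\big).
\]
By~\eqref{eq:Lambda} we have $f'(s)=O(\gamma\Lambda)$, and so
\[
T\ge g^q_m(\beta)+\Lambda b/2+f'(s)z/2.
\]
Hence $T=g^q_m(\beta)$ and $b=z=0$. The sets $P_a=Y_a$ now partition $V$, and $P_a$ spans only colours in $I_a$. Strict convexity gives $|P_a|=j_as$. For $\beta=0$ we did not use Lemma~\ref{lma:one}, so it was enough that $m\ge\gamma^{-3}=2^{3C'q}$.
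\end{proof}

\section{Proof of Lemma~\ref{lma:one}}\label{sec:one}

Divide the measure by $\beta$. Then $Y$ has size $N$, where $N$ is close to $s/\beta>2$, and $U$ has maximum degree at most $1$. Let $\Delta=\int(1-U1)$ be the total shortfall of the degrees of $U$.

Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $U$. They lie in $[-1,1]$, and $\sum\mu_k^2\le N$. Put $\nu=\|A\|$, and write the other eigenvalues of $A$ as $-\nu_2\le-\nu_3\le\cdots$. Since $-A=U-J$ and $J$ has rank one and trace $N$, interlacing gives
\begin{equation}\label{eq:interlace}
\mu_k\le\nu_k\le\mu_{k-1}\quad(k\ge2),\qquad\sum_{k\ge2}(\nu_k-\mu_k)=\nu+\mu_1-N.
\end{equation}
Now $\nu_k^m-\mu_k^m\le m(\nu_k-\mu_k)$, $\mu_1^m\ge1-m(1-\mu_1)$ and $\nu\ge N-1+\Delta/N$. So for large $m$,
\begin{align*}
\tr A^m&\ge\nu^m-m(\nu-N+1)+1-\tr U^m\\
&\ge(N-1)^m+m\Delta+1-\tr U^m.
\end{align*}
As $\tr U^m\le\sum\mu_k^2\le N$, this proves the lemma when $s/\beta$ is an integer.

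Otherwise write $N=p+\theta$. It suffices to prove that
\begin{equation}\label{eq:goal}
\tr U^m\le p+\theta^m+m\Delta.
\end{equation}
Suppose that~\eqref{eq:goal} fails along a sequence with $m\to\infty$ and $\theta\to s/\beta-p\in(0,1)$. Asymptotic notation now refers to this sequence. We have $\Delta\le N/m=o(1)$. At most $p$ eigenvalues of $U$ exceed $\sqrt{N/(p+1)}$ in modulus, and the rest contribute $o(1)$ to $\tr U^m$. Since $\tr U^m>p$, it follows that
\[
\epsilon=\sum_{k\le p}(1-\mu_k)=o(1).
\]

\begin{clm}\label{clm:split}
Along a subsequence, $Y$ has a partition into sets $Y_1,\dots,Y_p$ of size at least $1-o(1)$ such that the set $E$ of edges of $U$ between different parts has weight $O(\epsilon+\Delta)$.
\end{clm}

\begin{proof}
Let $\Phi=(\phi_1,\dots,\phi_p):Y\to\mathbb R^p$ be formed from orthonormal eigenvectors for $\mu_1,\dots,\mu_p$. It is bounded by~\eqref{eq:parseval}, and
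\begin{equation}\label{eq:energy}
\iint U(u,v)\,\|\Phi(u)-\Phi(v)\|^2\le2\epsilon.
\end{equation}
Pass to a subsequence along which the image of the measure under $\Phi$ converges weakly to a measure $\pi$.

Let $y$ be in the support of $\pi$ and let $d>0$. The set of vertices mapped to within $d$ of $y$ has size bounded away from zero. By~\eqref{eq:energy} and $\Delta=o(1)$, one of these vertices has $U$-neighbours of measure $1-o(1)$ whose images are within $d$ of its own. So the closed ball of radius $2d$ about $y$ has $\pi$-measure at least $1$. Letting $d\to0$ shows that $y$ is an atom of mass at least $1$. Thus the support has at most $p$ points. It spans $\mathbb R^p$, as the $\phi_k$ are orthonormal, so it has exactly $p$ points.

Partition $Y$ according to the nearest atom, and fix $d>0$ less than a fifth of the distance between any two atoms. All but $o(1)$ of $Y$ is mapped to within $d$ of an atom. Call $u$ \emph{remote} if $\Phi(u)$ is more than $2d$ from every atom. A remote vertex of degree at least $1/2$ in $U$ contributes at least $d^2/3$ to the inner integral in~\eqref{eq:energy}. The vertices of smaller degree have measure at most $2\Delta$. So the remote vertices have measure $O(\epsilon+\Delta)$. An edge of $E$ with no remote end has $\|\Phi(u)-\Phi(v)\|\ge d$, so such edges have weight $O(\epsilon)$.
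\end{proof}

Put $\zeta=\epsilon+\Delta$. Let $\rho(M)$ be the sum of the $m$th powers of the eigenvalues of $M$ other than the largest $p$. For $0\le t\le1$, the largest $p$ eigenvalues of $U-tE$ are $1-o(1)$, since $\|E\|=o(1)$. The squares of all the eigenvalues sum to at most $N$, so the others have modulus at most $\sqrt\theta+o(1)$. Hence $\rho(U-tE)$ is differentiable in $t$. In terms of the eigenvalues $\mu_k(t)$ and eigenvectors $\phi_{k,t}$ of $U-tE$, identity~\eqref{eq:parseval} gives
\[
\Big|\frac{d}{dt}\rho(U-tE)\Big|=m\Big|\sum_{k>p}\mu_k(t)^{m-1}\langle\phi_{k,t},E\phi_{k,t}\rangle\Big|\le m\big(\sqrt\theta+o(1)\big)^{m-3}e(E).
\]
So $\rho(U)\le\rho(U-E)+o(\zeta)$.

Each block $U[Y_i]$ of $U-E$ has average degree $1-o(1)$, and so supplies exactly one of the largest $p$ eigenvalues. Let $\alpha_i=\|A[Y_i]\|$. By~\eqref{eq:interlace} applied on $Y_i$, the $m$th powers of the other eigenvalues of the block sum to at most $\alpha_i^m-\tr A[Y_i]^m\le\alpha_i^m$. Thus $\rho(U-E)\le\sum\alpha_i^m$.

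It remains to bound $\alpha_i$. The degree of $u$ in $A[Y_i]$ is $|Y_i|-1+r(u)$, where $r\ge0$ and $\int_Yr=\Delta+e(E)=O(\zeta)$. Degrees are non-negative, so $|Y_i|\ge1-O(\zeta)$. Hence the numbers $\theta_i=\max\{|Y_i|-1,0\}$ sum to at most $\theta+O(\zeta)$. A unit eigenvector $\psi$ for $\alpha_i$ satisfies $\alpha_i\le\theta_i+\int r\psi^2$, and $\alpha_i^2\psi^2\le N$ by~\eqref{eq:parseval}. So $\alpha_i^2(\alpha_i-\theta_i)\le O(\zeta)$. In particular $\alpha_i\le\theta+o(1)$, and
\[
\alpha_i^m\le\theta_i^m+m\alpha_i^{m-1}(\alpha_i-\theta_i)\le\theta_i^m+o(\zeta).
\]
Also $\sum\theta_i^m\le(\theta+O(\zeta))^m\le\theta^m+o(\zeta)$. Since $\sum_{k\le p}\mu_k^m\le p-\epsilon$, we conclude that
\[
\tr U^m\le p-\epsilon+\theta^m+o(\epsilon+\Delta).
\]
So~\eqref{eq:goal} holds far enough along the subsequence, a contradiction. \qed

\end{document}
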